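\documentclass[pra,aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\ket#1{\vert #1\rangle}
\def\bra#1{\langle #1\vert}
\def\avg#1{\langle #1\rangle}
\def\Nop{\mathcal{N}}

\begin{document}

\title{Fine Structure of the Transmission Spectrum of an Optical Cavity Containing $N$ Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The low-intensity transmission spectrum of a resonant cavity containing $N$ harmonically trapped atoms is derived in closed form for large $N$. The error is bounded rigorously, and it stays small at linewidths far below the shift produced by one atom. Each vacuum Rabi sideband is a comb of Franck--Condon lines with weights independent of $N$ and with an explicit fine structure of order $N^{-1/2}$. We also prove that, for every $N$, the lowest line is bright and moves down when an atom is added. The intrinsic limit on atom counting that Leslie \emph{et al.} inferred from the sideband variance therefore does not apply to the resolved spectrum. In every trap, the number of ground-state atoms that can be counted grows without bound as the extrinsic linewidth is reduced.
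\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the strong coupling regime of cavity quantum electrodynamics, an optical resonator is a sensitive probe of the atoms inside it. Cavity transmission has been used to follow the number of a few trapped atoms in real time \cite{mckeever}, to resolve single atoms in ensembles of about one hundred \cite{zhang}, and to make nondemolition measurements for spin squeezing \cite{chen}. The collective vacuum Rabi splitting has been observed with Bose--Einstein condensates \cite{brennecke07} and with arrays of individually trapped atoms \cite{roschinski,guan}.

Here we ask how many atoms can be counted from this splitting when their motion is quantized. For fixed atoms with equal coupling $g$, the Tavis--Cummings model \cite{tavis} gives two lines at $\pm g\sqrt N$, and only the extrinsic linewidth $\kappa'$ limits the count. Trapped atoms, however, sample the standing wave even in their motional ground state.

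Leslie, Shenvi, Brown, Stamper-Kurn and Whaley \cite{leslie} studied this effect by computing the mean and variance of the two sidebands perturbatively. They found a variance that does not decrease with $N$. Comparing the resulting width with the shift due to one atom, they obtained
\begin{equation}\label{eq:old}
N_{max}\simeq\frac{1+\epsilon}{8\kappa'^2/g^2+\frac12(1-\epsilon)^2(1+\epsilon)},
\end{equation}
where $\epsilon$ runs from $0$ in a loose trap to $1$ in a tight one. They concluded that no improvement of the cavity can raise $N_{max}$ above $2/(1-\epsilon)^2$, which is two atoms in a loose trap.

Several other lines of work bear on this conclusion. Confined motion produces discrete sidebands \cite{dicke}, and motion can average an inhomogeneous cavity coupling \cite{cox}. Dispersively coupled ensembles act as mechanical oscillators \cite{murch,brennecke08}, and an oscillator strongly coupled to one photon gives the Poisson progression of Huang and Rhys \cite{huang,rabl,nunnenkamp}. Scattering theory with quantized motion has been developed for one dispersive atom \cite{neumeier}. Kikura \emph{et al.} \cite{kikura} extended it to resonance and wrote the many-atom scattering operator as an operator inverse, leaving its evaluation open. Large-$N$ theories of molecular polaritons \cite{zeb,perez,ying} treat a coupling to light that is independent of position. Linear phonon couplings have been derived rigorously for an impurity in a Bose gas \cite{mysliwy,lampart}. These works make it natural to expect a phonon comb at leading order. But one atom moves the spectrum by only $O(N^{-1/2})$, so the leading order cannot decide whether atoms can be counted. To our knowledge, the spectrum has not previously been obtained at this resolution.

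We determine the whole spectrum down to a resolution of order $1/N$, with no expansion in the recoil energy or the Lamb--Dicke parameter. Section \ref{sec:trans} defines the model and rewrites it in terms of phonons. Section \ref{sec:avg} derives the lineshape and its error bound (Result 1). Section \ref{sec:zpl} treats the lowest line for all $N$ (Result 2). Section \ref{sec:conc} gives the counting limit that replaces Eq.~(\ref{eq:old}) (Result 3).

\section{Transmission}\label{sec:trans}

We use the model of Ref.~\cite{leslie}. Two-level atoms of mass $m_a$ are resonant with a cavity mode $f(x)=\cos kx$. They move along the cavity axis in a harmonic trap of frequency $\omega_0$ centered at $x=0$. We set $\hbar=k_B=1$, measure frequencies from the cavity resonance, and take $\omega_0=1$ except where it is displayed. Let $h$ be the one-atom trap Hamiltonian without its zero-point energy, so that $h\phi_n=n\phi_n$. The Lamb--Dicke parameter is $\eta=k/\sqrt{2m_a\omega_0}$ and the recoil energy is $\omega_r=\eta^2\omega_0$. We define
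\begin{equation}
\epsilon=e^{-2\eta^2},\qquad \mu=\bra{\phi_0}f^2\ket{\phi_0}=\frac{1+\epsilon}{2},\qquad G=g\sqrt\mu .
\end{equation}

At low intensity there is at most one excitation. Let $\ket0$ be the internal state with a cavity photon and $\ket i$ the state with atom $i$ excited. Then
\begin{equation}\label{eq:H}
H=\sum_{i=1}^Nh_i+g\sum_{i=1}^Nf(x_i)\bigl(\ket i\bra0+\ket0\bra i\bigr).
\end{equation}
The cavity field and the atomic dipoles decay at amplitude rates $\kappa>0$ and $\gamma>0$. With $\Pi_c=\ket0\bra0$ and $\Pi_e=1-\Pi_c$, this adds $-i\Gamma$ to $H$, where
\begin{equation}
\Gamma=\kappa\Pi_c+\gamma\Pi_e=\kappa'+\nu(\Pi_c-\Pi_e),\qquad \kappa'=\frac{\kappa+\gamma}2,\qquad \nu=\frac{\kappa-\gamma}2 .
\end{equation}

We take the atoms to be bosons in canonical equilibrium at temperature $T\ge0$. At $T=0$ the results hold equally for distinguishable atoms, since the initial state is then permutation symmetric. A motional state $\ket\ell$ is specified by the numbers $\ell_n$ of atoms in the levels $n\ge1$. It has energy $K_\ell=\sum_nn\ell_n$ and Gibbs weight $P_N(\ell)$. For a symmetric cavity, a photon of frequency $\omega$ is transmitted, elastically or inelastically, with probability
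\begin{equation}\label{eq:T}
\mathcal T_N(\omega)=\kappa^2\sum_\ell P_N(\ell)\,\bigl\Vert\Pi_c(\omega+K_\ell-H+i\Gamma)^{-1}\ket\ell\otimes\ket0\bigr\Vert^2 .
\end{equation}
We call $I_N=2\kappa'\mathcal T_N/\pi\kappa^2$ the transmission spectrum. The prefactor gives unit area to a well-resolved Tavis--Cummings doublet. For $T=0$ and $\kappa=\gamma\to0$ this is the golden-rule spectrum of Ref.~\cite{leslie}, except that we do not fix the photon content of each line at $1/2$.

To display the dependence on $N$, we regard the atoms in $\phi_0$ as a vacuum and the others as phonons, as in Ref.~\cite{lnss}. Let $b_n$ ($n\ge1$) be the phonon annihilation operators on the Fock space $\mathcal F$, and let
\begin{equation}
\Nop=\sum_nb_n^\dagger b_n,\qquad K=\sum_nn\,b_n^\dagger b_n .
\end{equation}
A symmetric state has two components. One is a photon with $N$ unexcited atoms. The other is an excited atom, in some orbital, with $N-1$ unexcited atoms. The state thus lies in $\mathcal F\otimes(\mathbb C\ket0\oplus L^2(\mathbb R))$, with $\Nop\le N$ in the first component and $\Nop\le N-1$ in the second. We call this the physical subspace.

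Absorption removes an unexcited atom from a level $\phi_n$ and creates an excited atom in the orbital $f\phi_n$. The operator that removes an atom from $\phi_0$ is $\sqrt{N-\Nop}$. Hence Eq.~(\ref{eq:H}) is exactly
\begin{equation}\label{eq:HF}
H=K+h+\sqrt{N-\Nop}\;V_0+g(D+D^\dagger),
\end{equation}
where $h$ now acts on the excited atom and annihilates $\ket0$, and
\begin{equation}
V_0=g\bigl(\ket v\bra0+\ket0\bra v\bigr),\qquad v=f\phi_0,\qquad D=\sum_{n\ge1}b_n\ket{f\phi_n}\bra0 .
\end{equation}
We extend $H$ to the whole space by setting $\sqrt{N-\Nop}$ and $D$ to zero on states with $\Nop>N$. The extension is self-adjoint and leaves the physical subspace invariant.

The operator $V_0$ has eigenvalues $\sigma G$, $\sigma=\pm1$, with blue and red eigenvectors
\begin{equation}
e_\sigma=\frac{\ket0+\sigma\ket{\hat v}}{\sqrt2},\qquad \hat v=v/\sqrt\mu .
\end{equation}
It vanishes on the orbitals orthogonal to $v$, whose projector we denote by $\Pi_d$. Keeping only $\sqrt NV_0$ in Eq.~(\ref{eq:HF}) gives the Tavis--Cummings doublet at $\pm G\sqrt N$.

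We will need the matrix elements $u_{jn}=\bra{\phi_j}f^2-\mu\ket{\phi_n}$ and $u_n=u_{n0}$. Since $e^{2ikx}$ is a displacement operator, for $n\ge1$ we have
\begin{equation}\label{eq:u}
u_n^2=\frac{p_n}4,\qquad u_{nn}=\frac\epsilon2\bigl[L_n(4\eta^2)-1\bigr],\qquad \mathcal V\equiv\sum_{n\ge1}u_n^2=\frac{(1-\epsilon^2)^2}8 .
\end{equation}
Here $L_n$ is a Laguerre polynomial, $p_n=e^{-4\eta^2}(4\eta^2)^n/n!$ for even $n$, and $p_n=0$ for odd $n$. Similarly, $v$ is the even part of a coherent state with mean occupation $\eta^2$, so that
\begin{equation}\label{eq:delta}
\delta\equiv\tfrac12\bra{\hat v}h\ket{\hat v}=\frac{\eta^2(1-\epsilon)}{2(1+\epsilon)},\qquad \Vert h\hat v\Vert^2=\eta^4+2\delta .
\end{equation}

\section{Method of Averaging}\label{sec:avg}

We expand in $\lambda=N^{-1/2}$. We first eliminate the internal states, in the manner of Schrieffer and Wolff \cite{sw}. We then diagonalize the remaining phonon Hamiltonian by averaging over a trap period, as in Weinstein's treatment of eigenvalue clusters \cite{weinstein}. Finally we convert the result into a bound on the spectrum.

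\emph{Error terms.} Throughout, $C$ denotes a constant that is independent of $N$ and is bounded by a fixed polynomial in $g$, $1/g$, $\eta$, $\kappa$, $\gamma/\kappa$ and $T$. Let $\mathcal L=1+K+h$ (or $1+K$ on $\mathcal F$), and let $\Vert\Psi\Vert_j=\Vert\mathcal L^j\Psi\Vert$. We call an operator $B$ \emph{tame} if for every $j\ge0$ there are $j'$ and $C$, both independent of $N$, with $\Vert B\Psi\Vert_j\le C\Vert\Psi\Vert_{j'}$. In operator equations, $O(s)$ means $s$ times a tame operator. Sums and products of tame operators are tame.

An operator is tame if it and each of its repeated commutators with $\mathcal L$ are bounded relative to some power of $\mathcal L$. To see this, move $\mathcal L^j$ through it. The criterion covers the operators from which everything below is built:
\begin{itemize}
\item $K$, $h$ and functions of $\Nop$ commute with $\mathcal L$.
\item The components of $v$, and the $u_n$, are square roots of Poisson weights up to signs and constants. All their moments in $n$ are bounded by polynomials in $\eta$.
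\item Commuting $D$, $D^\dagger$ or $\sum u_{jn}b_j^\dagger b_n$ with $\mathcal L$ replaces $f$ or $f^2$ by its commutator with $h$. Repeated commutators are polynomials in $x$ and $p$ multiplied by $e^{\pm ikx}$ or $e^{\pm2ikx}$, so they are bounded relative to powers of $1+h$. The phonon operators cost at most one more factor of $1+\Nop\le\mathcal L$.
\end{itemize}

For $s\ge0$ we have $|\sqrt{\max(1-s,0)}-1+s/2|\le s^2/2$. Also, the projector onto $\Nop>N$ is at most $\lambda^2\Nop$. Therefore Eq.~(\ref{eq:HF}) becomes
\begin{equation}\label{eq:exp}
H=\lambda^{-1}V_0+A-\tfrac12\lambda\Nop V_0+O(\lambda^2),\qquad A=K+h+g(D+D^\dagger).
\end{equation}

\emph{Elimination of the internal states.} Fix $\sigma$, and write $e$ for the map $\psi\mapsto\psi\otimes e_\sigma$. The reduced resolvent
\begin{equation}
R=\frac\sigma G\Bigl(\tfrac12\ket{e_{-\sigma}}\bra{e_{-\sigma}}+\Pi_d\Bigr)
\end{equation}
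satisfies $(\sigma G-V_0)R=1-ee^\dagger$ and $Re=0$. Put $A_\nu=A-i\nu(\Pi_c-\Pi_e)$, and define
\begin{align}
F_0&=e^\dagger Ae, & F_1&=e^\dagger ARAe-\tfrac12\sigma G\Nop,\\
J_1&=RA_\nu e, & J_2&=R(A_\nu J_1-J_1F_0).
\end{align}
Since $(\Pi_c-\Pi_e)e_\sigma=e_{-\sigma}$, we have $e^\dagger A_\nu e=F_0$. Moreover $e^\dagger A_\nu RA_\nu e=e^\dagger ARAe+O(\kappa')$, because $|\nu|\le\kappa'$. Set $J=e+\lambda J_1+\lambda^2J_2$. Comparing the terms of order $\lambda^{-1}$, $1$ and $\lambda$ on the two sides verifies that
\begin{equation}\label{eq:J}
(H-i\Gamma)J=J\bigl(\sigma G\sqrt N-i\kappa'+F_0+\lambda F_1\bigr)+O(\lambda^2+\lambda\kappa').
\end{equation}

To evaluate $F_0$ and $F_1$, let $\beta=\sum_nu_nb_n/\sqrt\mu$ and $X=\sum_nu_n(b_n+b_n^\dagger)$. Then
\begin{equation}
(A-K)e=\frac1{\sqrt2}\Bigl(\sigma\ket{h\hat v}+g\sum_nb_n\ket{f\phi_n}+\sigma g\beta^\dagger\ket0\Bigr).
\end{equation}
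Projecting onto $e_\sigma$ gives
\begin{equation}\label{eq:F0}
F_0=K+\delta+\frac{\sigma g}{2\sqrt\mu}X .
\end{equation}
The other two projections, $a=e_{-\sigma}^\dagger Ae=-\delta+\frac12\sigma g(\beta^\dagger-\beta)$ and $d=\Pi_dAe$, satisfy
\begin{align}
a^\dagger a&=\delta^2-\tfrac14g^2(\beta^\dagger-\beta)^2,\\
2d^\dagger d&=\Vert h\hat v\Vert^2-4\delta^2+\sigma g\sum_nw_n(b_n+b_n^\dagger)+g^2\sum_{j,n\ge1}u_{jn}b_j^\dagger b_n+G^2\Nop-g^2\beta^\dagger\beta .
\end{align}
The coefficients are
\begin{equation}
w_n=\frac{\bra{\phi_0}fhf\ket{\phi_n}-2\delta u_n}{\sqrt\mu}=\frac{u_n}{\sqrt\mu}\Bigl(\frac n2-\frac{\eta^2}\mu\Bigr),
\end{equation}
where we used $fhf=\frac12(f^2h+hf^2)+\eta^2(1-f^2)$. Now $F_1=\sigma(a^\dagger a+2d^\dagger d-G^2\Nop)/2G$ and $[\beta,\beta^\dagger]=\mathcal V/\mu$. Thus
\begin{equation}\label{eq:F1}
F_1=\frac\sigma{2G}\Bigl[\eta^4+2\delta-3\delta^2+\frac{g^2\mathcal V}{2\mu}+\sigma g\sum_nw_n(b_n+b_n^\dagger)+g^2\sum_{j,n\ge1}u_{jn}b_j^\dagger b_n-\frac{g^2}{4\mu}X^2\Bigr].
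\end{equation}

\emph{Averaging.} Equation (\ref{eq:F0}) describes displaced oscillators. Define
\begin{equation}\label{eq:S}
\alpha_n=\frac{gu_n}{2\sqrt\mu\,n},\qquad S_n=\alpha_n^2=\frac{g^2p_n}{8(1+\epsilon)n^2},\qquad S=\sum_nS_n,\qquad\Lambda=\sum_nnS_n .
\end{equation}
The unitary $W_\sigma=\exp[-\sigma\sum_n\alpha_n(b_n^\dagger-b_n)]$ satisfies $W_\sigma^\dagger b_nW_\sigma=b_n-\sigma\alpha_n$, and so $W_\sigma^\dagger F_0W_\sigma=K+\delta-\Lambda$. It is tame, because $\Vert W_\sigma\psi\Vert_j=\Vert(W_\sigma^\dagger\mathcal LW_\sigma)^j\psi\Vert$ and $W_\sigma^\dagger\mathcal LW_\sigma$ is tame. The same holds for $W_\sigma^\dagger$.

The levels of $K$ are highly degenerate, and $F_1$ splits them at the same order as an added atom shifts them. Since $K$ has integer spectrum, $F(s)=e^{iKs}W_\sigma^\dagger F_1W_\sigma e^{-iKs}$ has period $2\pi$. Define
\begin{equation}
\bar F=\frac1{2\pi}\int_0^{2\pi}F(s)\,ds,\qquad Y=\frac1{2\pi i}\int_0^{2\pi}sF(s)\,ds .
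\end{equation}
Both are tame, since $e^{iKs}$ preserves every norm $\Vert\cdot\Vert_j$. Integration by parts gives $[K,Y]=\bar F-F(0)$, and therefore
\begin{equation}\label{eq:Y}
\bigl(K+\lambda F(0)\bigr)(1+\lambda Y)=(1+\lambda Y)(K+\lambda\bar F)+O(\lambda^2).
\end{equation}

The problem is solvable because $F_1$ has no cubic terms, which could convert one phonon resonantly into two. Only the constants and the terms $b_n^\dagger b_n$ survive the average. In evaluating them we use
\begin{equation}
\sum_nu_n\alpha_n=\frac{2\sqrt\mu\,\Lambda}g,\qquad 2g\sum_nw_n\alpha_n=\frac{g^2\mathcal V}{2\mu}-\frac{4\eta^2\Lambda}\mu .
\end{equation}
We obtain $\bar F=\frac12\sigma G\,(q_0+\sum_{n\ge1}q_nb_n^\dagger b_n)$, with
\begin{align}
q_n&=\frac{u_{nn}}\mu-\frac{u_n^2}{2\mu^2}=\frac{\epsilon\,[L_n(4\eta^2)-1]}{1+\epsilon}-\frac{p_n}{2(1+\epsilon)^2}\qquad(n\ge1),\label{eq:q}\\
G^2q_0&=\eta^4+2\delta-3\delta^2-\frac{g^2\mathcal V}{4\mu}+\frac{4\eta^2\Lambda}\mu-4\Lambda^2+g^2\sum_{j,n\ge1}u_{jn}\alpha_j\alpha_n .\label{eq:q0}
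\end{align}
The $q_n$ with $n\ge1$ are uniformly bounded. Combining Eqs.~(\ref{eq:J}) and (\ref{eq:Y}), we find that $U_\sigma=JW_\sigma(1+\lambda Y)$ satisfies
\begin{equation}\label{eq:U}
(H-i\Gamma)U_\sigma=U_\sigma(\Omega_\sigma-i\kappa')+O(\lambda^2+\lambda\kappa'),\qquad U_\sigma=e_\sigma W_\sigma+O(\lambda).
\end{equation}
Here $\Omega_\sigma=\sigma G\sqrt N+\delta-\Lambda+K+\lambda\bar F$ is diagonal in the phonon numbers.

\emph{The spectrum.} Fix an initial state $\ell$, and write $C_\ell$ for $C$ times a fixed power of $1+K_\ell$. We compare the exact evolution $\Psi(t)=e^{-i(H-i\Gamma)t}\ket\ell\otimes\ket0$ with
\begin{equation}
\tilde\Psi(t)=\frac1{\sqrt2}\sum_\sigma U_\sigma e^{-i\Omega_\sigma t-\kappa't}W_\sigma^\dagger\ket\ell .
\end{equation}
The operator $e^{-i\Omega_\sigma t}$ preserves every norm $\Vert\cdot\Vert_j$. Hence Eq.~(\ref{eq:U}) gives, for all $t\ge0$,
\begin{equation}
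\Vert\tilde\Psi(0)-\Psi(0)\Vert\le C_\ell\lambda,\qquad \Vert(i\partial_t-H+i\Gamma)\tilde\Psi(t)\Vert\le C_\ell(\lambda^2+\lambda\kappa')e^{-\kappa't}.
\end{equation}
A state cannot lose more than its total probability through the mirrors, so every vector $\Xi$ obeys
\begin{equation}\label{eq:loss}
2\kappa\int_0^\infty\Vert\Pi_ce^{-i(H-i\Gamma)t}\Xi\Vert^2dt\le\Vert\Xi\Vert^2 .
\end{equation}
We write $\tilde\Psi-\Psi$ by Duhamel's formula, and apply Minkowski's inequality and Eq.~(\ref{eq:loss}) to its two terms. We then replace $U_\sigma$ by $e_\sigma W_\sigma$ in $\Pi_c\tilde\Psi$. The result is
\begin{equation}\label{eq:L2}
\Bigl(4\kappa'\int_0^\infty\bigl\Vert\Pi_c\Psi(t)-\tfrac12\bigl[\psi_+(t)+\psi_-(t)\bigr]\bigr\Vert^2dt\Bigr)^{1/2}\le C_\ell\Bigl(\lambda+\frac{\lambda^2}{\kappa'}\Bigr),
\end{equation}
where $\psi_\sigma(t)=W_\sigma e^{-i\Omega_\sigma t-\kappa't}W_\sigma^\dagger\ket\ell$.

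By Plancherel's theorem, the transform $\hat\psi(\omega)=\sqrt{2\kappa'/\pi}\int_0^\infty e^{i(\omega+K_\ell)t}\psi(t)\,dt$ carries the norm in Eq.~(\ref{eq:L2}) to the $L^2$ norm in $\omega$. The squared norm of the transform of $\Pi_c\Psi$ is the spectrum for the initial state $\ell$. Its integral is at most $2\kappa'/\kappa$, by Eq.~(\ref{eq:loss}). By the Cauchy--Schwarz inequality, this spectrum therefore differs in $L^1$ from $\frac14\Vert\hat\psi_++\hat\psi_-\Vert^2$ by at most $C_\ell(\lambda+\lambda^2/\kappa')$.

Expanding in number states $\ket m$ gives $\Vert\hat\psi_\sigma\Vert^2=2\rho_\sigma$. Here $\rho_\sigma$ is a mixture of normalized Lorentzians of half-width $\kappa'$, with weights $|\bra mW_\sigma^\dagger\ket\ell|^2$, centered at
\begin{equation}\label{eq:lines}
\omega_\sigma(\ell,m)=\sigma G\Bigl(\sqrt N+\frac{q_0+Q}{2\sqrt N}\Bigr)+\delta-\Lambda+M,\qquad M=\sum_{n\ge1}n(m_n-\ell_n),\quad Q=\sum_{n\ge1}q_nm_n .
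\end{equation}
The interference term between the two sidebands is at most $\sqrt{\rho_+\rho_-}$. The mean square of $\omega_\sigma-\sigma G\sqrt N$ is at most $C_\ell$. By Chebyshev's inequality and the tail of the Lorentzian, $\rho_\sigma$ thus has weight at most $C_\ell(\lambda^2+\lambda\kappa')$ in the region $\sigma\omega<0$. Splitting the integral at $\omega=0$, we get $\int\sqrt{\rho_+\rho_-}\,d\omega\le C_\ell(\lambda+\sqrt{\lambda\kappa'})$. The terms $\lambda$ can be absorbed, because $\lambda\le\max(\lambda^2/\kappa',\sqrt{\lambda\kappa'})$.

It remains to average over $\ell$. The distribution $P_N(\ell)$ is a product of geometric distributions, conditioned on $\Nop\le N$. Under the unconditioned product, all moments of $K$ are bounded by polynomials in $T$, and $\Nop>N$ has probability at most $C/N$. Conditioning on $\Nop\le N$, for $N\ge2C$, at most doubles these moments, and for smaller $N$ the bound below is trivial. So $C_\ell$ averages to $C$, and removing the condition costs at most $C/N$. We have proved the following.

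\medskip
\noindent\textbf{Result 1.} \emph{Define the probabilities}
\begin{equation}\label{eq:P}
P(\ell,m)=\prod_{n\ge1}(1-e^{-n/T})\,e^{-n\ell_n/T}\,\bigl|\bra{m_n}e^{\alpha_n(b_n^\dagger-b_n)}\ket{\ell_n}\bigr|^2 .
\end{equation}
\emph{At $T=0$ this means that $\ell=0$ and that the $m_n$ are independent Poisson variables with means $S_n$. With the line positions (\ref{eq:lines}), let}
\begin{equation}\label{eq:comb}
I_N^{comb}(\omega)=\frac12\sum_{\sigma=\pm}\sum_{\ell,m}P(\ell,m)\,\frac{\kappa'/\pi}{[\omega-\omega_\sigma(\ell,m)]^2+\kappa'^2}.
\end{equation}
\emph{Then for every $N\ge1$,}
\begin{equation}\label{eq:main}
\int\bigl|I_N(\omega)-I_N^{comb}(\omega)\bigr|\,d\omega\le C\Bigl(\frac1{\kappa'N}+\frac{\sqrt{\kappa'}}{N^{1/4}}\Bigr),
\end{equation}
\emph{where $C$ is bounded by a fixed polynomial in $g$, $1/g$, $\eta$, $\kappa$, $\gamma/\kappa$ and $T$.}
\medskip

For bounded $\kappa$ and $\gamma/\kappa$, the error vanishes whenever $\kappa'\gg1/N$. It is $O(N^{-1/2})$ when $\kappa'$ is comparable to the one-atom shift $G/2\sqrt N$. Equation (\ref{eq:lines}) has a simple reading. The integer $M$ labels a tooth of the comb. Within a tooth, each phonon in mode $n$ acts like $q_n$ additional atoms.

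At $T=0$, and without the terms of order $\lambda$, the lines of each sideband have mean $\sigma G\sqrt N+\delta$ and variance
\begin{equation}
\sum_nn^2S_n=\frac{g^2}{16}(1-\epsilon)^2(1+\epsilon).
\end{equation}
This is the leading variance of Ref.~\cite{leslie}. (The recoil shift $\delta$ appears with both signs in the preprint of that work. It is positive.) We now see that this is the variance of $M$, which takes only integer values. The quantity that competes with a change in $N$ is instead $Q$. Its variance is independent of $N$:
\begin{equation}\label{eq:s}
s^2=\sum_{n\ge1}q_n^2\bigl[\bar n_n(\bar n_n+1)+S_n(2\bar n_n+1)\bigr],\qquad\bar n_n=\frac1{e^{n/T}-1}.
\end{equation}

Two limits are instructive. We take $T=0$ and vary the trap at fixed $g/\omega_r$. In a tight trap ($\eta\to0$) the mode $n=2$ dominates, with $q_2\simeq-4\eta^2$, and
\begin{equation}
S\simeq\frac{g^2\eta^8}{8\omega_r^2},\qquad s^2\simeq\frac{2g^2\eta^{12}}{\omega_r^2}.
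\end{equation}
In a loose trap ($\eta\to\infty$) the weights $p_n$ concentrate near $n=4\eta^2$, which corresponds to the Bragg energy $4\omega_r$. The Laguerre functions obey $|e^{-y/2}L_n(y)|\le{\rm const}\,(ny)^{-1/4}$ for $1/(4n+2)\le y\le2n+1$ (Ref.~\cite{thangavelu}, Lemma 1.5.3). Together with $p_n=O(1/\eta)$, this gives $q_n=O(1/\eta)$ for $n\ge2\eta^2$. The remaining modes have exponentially small weight. Thus
\begin{equation}\label{eq:loose}
S\to\Bigl(\frac g{16\omega_r}\Bigr)^2,\qquad s^2=O\Bigl(\frac{g^2}{\omega_r^2\eta^2}\Bigr).
\end{equation}
The fine structure therefore shrinks to zero, in units of the one-atom shift, in \emph{both} limits. The loose trap is the case in which the overall width of the sideband is largest.

\section{Zero-Phonon Line}\label{sec:zpl}

Result 1 is informative when $N$ is large. We now show that one line of the $T=0$ spectrum identifies the atom number for every $N$. Let $E_N$ be the lowest eigenvalue of Eq.~(\ref{eq:H}) and $\Phi_N$ a normalized eigenvector. Let $Z_N=|\avg{\Phi_N|\Psi_I}|^2$ be its weight, where $\Psi_I=\phi_0^{\otimes N}\otimes\ket0$.

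We use the Perron--Frobenius method, familiar from polaron models \cite{gross}. It fails in position space, where $\cos kx$ changes sign, but it works in momentum space. There $\exp(-\tau\sum_ih_i)$ has a strictly positive Gaussian kernel, and $\cos kx_i$ is the average of two translations. After the change of sign $\ket i\to-\ket i$, every term in the Dyson series of $e^{-\tau H}$ preserves positivity. The terms of order zero, one and two already connect any two internal states by a strictly positive kernel.

Thus $e^{-\tau H}$ is positivity improving. Since $H$ has discrete spectrum, $E_N$ is simple and $\Phi_N$ is strictly positive (Ref.~\cite{reed}, Theorem XIII.44). In particular $\Phi_N$ is permutation symmetric. The state $\Psi_I$ is a positive Gaussian in momentum space, so $Z_N>0$.

Now add an unexcited atom in the level $\phi_0$ to $\Phi_N$. The new state has mean energy $E_N$. It is not an eigenstate, because the new atom can absorb the photon. By the variational principle, $E_{N+1}<E_N$.

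To find $E_N$ at large $N$, we must exclude lower eigenvalues that the expansion might have missed. Let $\Pi_-=\ket{e_-}\bra{e_-}$. We have $V_0+G\ge G(1-\Pi_-)$, and $|\sqrt{N-\Nop}-\sqrt N|\le\lambda K$ on the physical subspace. There, as quadratic forms,
\begin{equation}
H+G\sqrt N\ge\lambda^{-1}G(1-\Pi_-)+A-\lambda GK .
\end{equation}
The bound $\Vert D\Psi\Vert\le\Vert K^{1/2}\Psi\Vert$ gives $g(D+D^\dagger)\ge-K/2-2g^2$. Hence $A-\lambda GK\ge-2g^2$ when $\lambda G\le1/2$, and we use this on the range of $1-\Pi_-$. The off-diagonal block obeys $\Vert(1-\Pi_-)A\Pi_-\Psi\Vert\le C\Vert(1+K)^{1/2}\Pi_-\Psi\Vert$. By the Cauchy--Schwarz inequality it costs at most $G(1-\Pi_-)/2\lambda+C\lambda(1+K)\Pi_-$. Therefore, with $\sigma=-1$ in $F_0$,
\begin{equation}
H+G\sqrt N\ge\bigl[F_0-C\lambda(1+K)\bigr]\Pi_-+\Bigl(\frac G{2\lambda}-2g^2\Bigr)(1-\Pi_-).
\end{equation}
The square bracket again describes displaced oscillators. Its two lowest levels are $\delta-\Lambda+O(\lambda)$ and $\delta-\Lambda+1+O(\lambda)$. By the min--max principle, for large $N$ at most one symmetric eigenstate has energy below $-G\sqrt N+\delta-\Lambda+\frac12$.

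On the other hand, apply Eq.~(\ref{eq:U}), with $\Gamma=0$ and $\sigma=-1$, to the phonon vacuum, and project onto the physical subspace. This gives an approximate eigenvector with eigenvalue $\omega_-(0,0)$ and residual $O(\lambda^2)$. So $E_N=\omega_-(0,0)+O(\lambda^2)$. Because $E_N$ is isolated by a gap of order one, $\Phi_N$ lies within $O(\lambda)$ of $e_-W_-\ket{\rm vac}$, up to a phase. We conclude:

\medskip
\noindent\textbf{Result 2.} \emph{For all $g>0$, $\eta>0$ and $N\ge1$, the level $E_N$ is nondegenerate, $Z_N>0$, and $E_{N+1}<E_N$. As $N\to\infty$,}
\begin{equation}
E_N=-G\sqrt N+\delta-\Lambda-\frac{Gq_0}{2\sqrt N}+O(N^{-1}),\qquad Z_N=\tfrac12e^{-S}+O(N^{-1/2}).
\end{equation}
\emph{Consequently there is a $c=c(g,\eta)>0$ such that $Z_N\ge c$ and $E_N-E_{N+1}\ge c/\sqrt N$ for every $N\ge1$.}
\medskip

The last statement holds because $Z_N$ and $\sqrt N(E_N-E_{N+1})$ are positive sequences with positive limits.

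This line remains visible in the presence of decay. Let $\chi=(E_N-H+i\Gamma)^{-1}\Psi_I$. Then $\avg{\Phi_N|\Psi_I}=i\bra{\Phi_N}\Gamma\ket\chi$, and $\bra\chi\Gamma\ket\chi={\rm Im}\avg{\chi|\Psi_I}\le\Vert\Pi_c\chi\Vert$. Since $\Gamma\le2\kappa'$, the Cauchy--Schwarz inequality gives $Z_N\le2\kappa'\Vert\Pi_c\chi\Vert$. For $\omega<E_N$, the resolvent in Eq.~(\ref{eq:T}) has norm at most $1/(E_N-\omega)$. Hence, at $T=0$,
\begin{equation}\label{eq:contrast}
\mathcal T_N(E_N)\ge\frac{\kappa^2c^2}{4\kappa'^2},\qquad \mathcal T_N(E_n)\le\frac{\kappa^2n}{c^2}\quad\text{for all }n>N .
\end{equation}

\section{Conclusions}\label{sec:conc}

The vacuum Rabi sidebands of $N$ trapped atoms consist of discrete lines. Their positions and weights are given by Eqs.~(\ref{eq:lines}) and (\ref{eq:P}), with the error bound (\ref{eq:main}). Zero-point motion distributes the transmitted light among these lines but does not broaden them.

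We now apply this to counting. Suppose that $T=0$ and that the atom number is known to lie between $1$ and $N_*=\lfloor c^4/8\kappa'^2\rfloor$. Probe the cavity at $E_{N_*},E_{N_*-1},\ldots$ in turn. By Eq.~(\ref{eq:contrast}), the transmission stays at or below $\kappa^2c^2/8\kappa'^2$ until the probe reaches $E_N$, where it is at least twice that value. This determines $N$, and $N_*$ diverges as $\kappa'^{-2}$ in every trap.

Reference \cite{leslie} required the one-atom shift to exceed the width. Applying the same criterion to the zero-phonon line, whose shift is $G/2\sqrt N$ and whose half-width is $\kappa'$, gives
\begin{equation}\label{eq:new}
N_{max}\simeq\frac{(1+\epsilon)\,g^2}{8\kappa'^2}\qquad(\kappa'\to0).
\end{equation}
This is Eq.~(\ref{eq:old}) with the intrinsic term removed. By this criterion the loosest trap is worse than the tightest by only a factor of two.

The zero-phonon line is faint when $S$ is large, so we also determine what can be learned from the whole spectrum. If the probe is swept uniformly, the frequency at which a transmitted photon is detected is distributed as $I_N$, which Result 1 shows to be asymptotically normalized. The best decision between equally likely $N$ and $N+1$, based on this one photon, then has error probability $(1-d_N)/2$, where
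\begin{equation}
d_N=\frac12\int|I_N-I_{N+1}|\,d\omega .
\end{equation}
A smooth sideband of fixed width would give $d_N\to0$.

Let $N\to\infty$ with $\gamma/\kappa$ bounded and with the ratio of linewidth to shift, $r=2\kappa'\sqrt N/G$, held fixed. By Result 1 we may replace $I_N$ by $I_N^{comb}$. This is the distribution of the frequency (\ref{eq:lines}) with $Q$ replaced by $\zeta=Q+r\xi$, where $\xi$ is an independent standard Cauchy variable. Changing $N$ to $N+1$ replaces $\zeta$ by $\zeta+1$. The further shifts in $\zeta$ are $O((1+|Q|)/N)$, and they do not affect the limit.

The frequency is a function of $(\sigma,M,\zeta)$. Conversely, $\sigma$ is the sign of $\omega$, and $M$ is the integer nearest to $\omega-\sigma G\sqrt N-\delta+\Lambda$, except with a probability that tends to zero. So the frequency and $(\sigma,M,\zeta)$ carry the same information in the limit. Hence $d_N$ tends to the total variation distance $\mathcal D(r)$ between the distributions of $(M,\zeta)$ and $(M,\zeta+1)$.

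This distance can be bounded simply. Revealing $Q$ can only increase it, and leaves the distance between two Lorentzians, $\mathcal D_{TC}(r)=(2/\pi)\arctan(1/2r)$. This is the Tavis--Cummings value for fixed atoms with coupling $G$. At $T=0$, the tooth $M=0$ is a single line of weight $e^{-S}$, which alone contributes $e^{-S}\mathcal D_{TC}$. At any $T$, comparing $\zeta$ with the threshold $\avg Q+\frac12$ shows that $\mathcal D$ is at least the probability that $|\zeta-\avg Q|<\frac12$.

Finally, let $r\to0$. The distributions of $(M,Q)$ and $(M,Q+1)$ are discrete. They share a point only if $\sum_nq_n(m_n-m_n')=1$ for two patterns $m$ and $m'$ with finitely many phonons. By Eq.~(\ref{eq:q}), this sum is an analytic function of $\eta$ alone, and it vanishes at $\eta=0$. It therefore equals $1$ for at most countably many $\eta$, and there are only countably many pairs of patterns. For all other $\eta$ the two distributions are disjoint, so $\mathcal D(r)\to1$. In summary:

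\medskip
\noindent\textbf{Result 3.} \emph{Fix $g$, $\eta$, $T$ and $r=2\kappa'\sqrt N/G$, and keep $\gamma/\kappa$ bounded. As $N\to\infty$, the least error probability for distinguishing $N$ from $N+1$ atoms by the frequency of one transmitted photon tends to $[1-\mathcal D(r)]/2$, where}
\begin{equation}\label{eq:D}
{\rm Prob}\bigl(|Q-\avg Q+r\xi|<\tfrac12\bigr)\le\mathcal D(r)\le\frac2\pi\arctan\frac1{2r}.
\end{equation}
\emph{At $T=0$, $\mathcal D(r)$ is also at least $e^{-S}$ times the upper bound. For every $\eta$ outside a countable set, and for all $g$ and $T$, the limiting error probability tends to zero as $r\to0$.}
\medskip

By Chebyshev's inequality, the two sides of Eq.~(\ref{eq:D}) meet when the variance $s^2$ of Eq.~(\ref{eq:s}) tends to zero. By Eq.~(\ref{eq:loose}), this happens at $T=0$ in a very loose trap as well as in a very tight one. If $N\to\infty$ is taken first, loosely trapped atoms can therefore be counted from one photon as reliably as fixed atoms with coupling $g/\sqrt2$. This is the regime in which Eq.~(\ref{eq:old}) allows at most two atoms.

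These conclusions require the trap frequency to be resolved. When $\kappa'\gg\omega_0$, as is usual on alkali resonance lines, the teeth merge, and the width found in Ref.~\cite{leslie} describes the envelope that remains. Narrow optical lines or Raman transitions are the natural setting for the resolved regime. Several questions are also left open. We have not optimized the polynomial $C$ or estimated $c$, so we do not determine how large $N$ must be for Eq.~(\ref{eq:comb}) to reach a given accuracy in a particular experiment. The spectrum is a linear response, so a measurement with many photons presupposes that the motional state is restored between them. Counting without recooling needs a separate analysis. So do atomic interactions, trap anharmonicity, cooperative spontaneous emission, and distinguishable atoms at nonzero temperature, for which the number of thermal phonons grows with $N$.

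\end{document}
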